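# Black Hole Thermodynamics and Geometric Shielding without Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Geometric shielding is the coexistence of a time-independent local region with an exact Friedmann–Lemaître–Robertson–Walker (FLRW) universe, with no surface layer between them. Existing theorems force the boundary to be a sphere, for any matter content, if the region is static or is stationary, axisymmetric and circular. This work shows that the conclusion fails for general stationary regions. Regions bounded by spheroids are obtained in closed form. For every flat background with constant $p/\rho\in(-1/3,1)$, including dust and radiation, they exist for all cosmic time and obey the dominant energy condition. A complementary rigidity theorem is proved without any spatial symmetry: a nonspherical boundary requires both a flow of matter across it and a tangentially anisotropic stress-energy tensor. In vacuum, one Killing vector not tangent to the cosmic slices forces the Einstein–Straus solution. Finally, every Kerr–Newman black hole is placed, with its geometry unchanged, in a spheroidal stationary region of a dust or radiation universe, again with the dominant energy condition. The results hold for any cosmological lapse, including that of Generalized Cosmological Time.

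## I. Introduction

The Universe expands on large scales, while stars and black holes are well described by time-independent geometries. Any cosmological model has to accommodate both facts. For the Generalized Cosmological Time (GCT) framework, whose background lapse is $a^{b/4}$, Lee [1,2] did so by joining a Schwarzschild interior to an FLRW exterior across a comoving sphere. Black hole thermodynamics then keeps its usual form, a property called *geometric shielding*. In proper time this spacetime is the Einstein–Straus vacuole [3]. Nonspherical and noncomoving boundaries were left open in [2], and the subsequent work [4] treats spherical shells and initial data.

The underlying question is which stationary regions can be embedded in an exact cosmology. Mars, Mena and Vera [5] call it the Einstein–Straus problem. For FLRW backgrounds with $\rho+p\ne0$, the known answers are rigidity theorems. Senovilla and Vera [6] excluded static cylindrical regions. Mars [7] proved that the compact boundary of any static region is a round sphere at each cosmic time, whatever matter it contains. Nolan and Vera [8] proved that a stationary axisymmetric region is static, provided its boundary is axisymmetric and its metric is *circular*, meaning that the planes orthogonal to the two Killing vectors are integrable. These theorems do not cover a region that is only stationary.

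This work treats that case. The matching is reduced to an infinitesimal bending problem for the boundary, which turns out to have explicit nonspherical solutions. To my knowledge, these give the first stationary regions with compact nonspherical boundaries in an exact expanding FLRW universe with $\rho+p\neq0$. The same reduction yields rigidity for perfect fluids and for vacuum, and it removes axial symmetry from the vacuum theorem of [8].

Section II derives the junction condition and the spheroidal solutions, and states the rigidity results. Section III places an arbitrary Kerr–Newman black hole inside these solutions, and Section IV concludes. Appendix A proves rigidity. Appendix B constructs boundaries whose shape depends on a free function.

## II. Nonspherical Shielding via Metric Junction

Units with $G_0=c_0=1$ are used, and products of one-forms are symmetrized. The exterior $\mathcal M^+$ is a region of

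$$
g=-dt^2+a(t)^2g_k,
$$

where $g_k$ is the simply connected space form of curvature $k$. The GCT metric takes this form with $dt=a^{b/4}dt_+$, so nothing below restricts $b$. The density $\rho$ and pressure $p$ include any cosmological constant, and

$$
H=\dot a/a,\qquad \mu=4\pi(\rho+p)=k/a^2-\dot H
$$

are assumed nonzero.

The interior $\mathcal M^-$ is joined to $\mathcal M^+$ along a timelike hypersurface $\Sigma$, whose slices $S_t$ at constant cosmic time are compact and connected. Both metrics are smooth up to $\Sigma$. There is no surface layer when the induced metric $q$ and the extrinsic curvature $K$ agree on the two sides [9]. Here $K=\nabla n^\flat|_{T\Sigma}$, with $n$ the unit normal. The interior is called stationary if it has a Killing vector $\xi$ that is timelike along $\Sigma$.

### The junction as a bending

Write $\xi=Nn+Y$ with $Y$ tangent to $\Sigma$. The tangential part of Killing's equation is

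$$
\mathcal L_Yq+2NK=0. \tag{1}
$$

Only matched quantities appear in (1), so it can also be read on the FLRW side. There it says that $(\mathcal L_\xi g)|_{T\Sigma}=0$. Displacing $\Sigma$ along $\xi$ preserves $q$ to first order, so $\xi$ is an *infinitesimal bending* of $\Sigma$.

Conversely, let $\xi$ be a timelike vector field along $\Sigma$ in FLRW that solves (1) and points transversally into the cavity. On $\mathbb R\times\Sigma$ define

$$
\hat g=q+2\theta\,dT+\lambda\,dT^2,\qquad
\theta=\xi^\flat|_{T\Sigma},\qquad \lambda=g(\xi,\xi). \tag{2}
$$

This is the Killing development of Beig and Chruściel [10], applied to a timelike hypersurface. Mars [7] determined static interiors by the same dragging of boundary data.

Since $\hat g=N^2dT^2+q_{ij}(dy^i+Y^idT)(dy^j+Y^jdT)$ and $N\neq0$, the metric is Lorentzian. The vector $\partial_T$ is a timelike Killing vector with the same $N$ and $Y$ as $\xi$. The hypersurface $T=0$ has metric $q$, and its extrinsic curvature satisfies (1), so it equals $K$. Hence $\{T\ge0\}$ is a stationary region that matches the exterior.

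### Spheroidal solutions

Take $k=0$, $H>0$ and $\mu>0$. In conformal time, $g=a^2(-d\eta^2+dx^2+dy^2+dz^2)$. Put

$$
\mathcal H=a'/a,\qquad f=1+(1/\mathcal H)'=\mu/H^2,\qquad \zeta=\int\!\sqrt f\,d\eta .
$$

For constants $m>1$ and $\epsilon$, let $L=\zeta+\epsilon z$. Where $L>0$, define

$$
F=x^2+y^2+(1-\epsilon^2)z^2+2\!\int\!\frac{d\eta}{\mathcal H}-\frac{L^2}{m}, \tag{3}
$$

$$
\xi=L^{-m}W,\qquad
W=\frac{\partial_\eta}{\mathcal H}-x\partial_x-y\partial_y-\Big[(1-\epsilon^2)z-\frac{2\epsilon L}{m-1}\Big]\partial_z . \tag{4}
$$

With $\alpha=\frac{2m\epsilon}{m-1}dz-dL$, direct differentiation gives

$$
\mathcal L_Wg=2a^2\Big[-d\zeta^2+\epsilon^2dz^2+\frac{2\epsilon}{m-1}dz\,dL\Big]=2a^2\,dL\,\alpha,
$$

$$
W^\flat=a^2\Big[\frac Lm\,\alpha-\frac12dF\Big].
$$

In $\mathcal L_\xi g=L^{-m}\mathcal L_Wg-2mL^{-m-1}dL\,W^\flat$ the terms containing $\alpha$ cancel, leaving

$$
\mathcal L_\xi g=m\,a^2L^{-m-1}\,dL\,dF. \tag{5}
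$$

The right side vanishes on vectors tangent to $\Sigma=\{F=0\}$. Thus (1) holds exactly.

The coefficient of $z^2$ in (3) is $1-e^2$, where

$$
e^2=(1+1/m)\,\epsilon^2 .
$$

For $0<e<1$, the slices $S_t$ are therefore prolate spheroids of constant eccentricity $e$.

It remains to make $\Sigma$ and $\xi$ timelike, with $\xi(F)<0$. Fix a time $\eta_0$ and first set $\epsilon=0$. Choose the integration constant in $\zeta$ so that $\zeta=m/(\mathcal H\sqrt f)$ at $\eta_0$. Then $\partial_\eta F=0$ there. Choose the constant in (3) so that the slice at $\eta_0$ has radius $0<r<1/\mathcal H$. On this slice $\Sigma$ and $\xi$ are timelike, and $\xi(F)=-2r^2L^{-m}<0$. These conditions persist for small $\epsilon$ and nearby times.

### Global solutions and the energy condition

Call the dominant energy condition *strict* if the Einstein tensor obeys $G(v,v')>0$ for all nonzero future causal vectors $v,v'$. On compact sets this property survives $C^2$-small changes of the metric. For a diagonal stress tensor it holds when the density exceeds the absolute value of each pressure.

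Let $p/\rho\in(-1/3,1)$ be constant. Then $a=\eta^\beta$ with $\beta=2/(1+3p/\rho)>1/2$, and $f=1+1/\beta$. Choose $h$ and $m$ with

$$
0<h\le\tfrac12,\qquad \beta+2h^2>1,\qquad m=\frac{\beta(\beta+1)}{\beta+h^2}. \tag{6}
$$

The value $h=1/2$ is always allowed, and $h$ may be arbitrarily small if $\beta\ge1$. Since $h<\beta$, one has $m>1$. Take $\zeta=\sqrt f\,\eta$ and $2\int d\eta/\mathcal H=\eta^2/\beta$. Then $F$ is homogeneous and $\Sigma$ is a cone. Denote the metric (2) by $\hat g_\epsilon$.

At $\epsilon=0$ the cone is $r=h\eta/\beta$, so $h$ is its radius in units of the Hubble radius. It is timelike, $\xi(F)<0$ on it, and

$$
\theta=-\frac{\beta+h^2}{\beta^2}\,a^2L^{-m}\eta\,d\eta,\qquad
\lambda=-\frac{1-h^2}{\beta^2}\,a^2L^{-2m}\eta^2<0 .
$$

Thus $\theta/\lambda=d\tau$, where $\tau$ is a positive multiple of $\eta^m$. Set $\bar T=T+\tau(\eta)$ and $R=(h/\beta)\eta^{\beta+1}$. Completing the square in (2) puts $\hat g_0$ in the form

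$$
ds^2=-\exp(2\Phi(R))\,d\bar T^2+\frac{dR^2}{1-h^2}+R^2d\Omega^2, \tag{7}
$$

with $\nu\equiv R\,d\Phi/dR$ equal to the constant $\nu_1=h^2/(\beta+h^2)$. This spherical member is a self-similar shock, of the kind studied for perfect fluids in [11].

For any function $\nu(R)$, the metric (7) has density and pressures

$$
\begin{aligned}
8\pi R^2\rho_-&=h^2,\\
8\pi R^2p_r&=2(1-h^2)\nu-h^2,\\
8\pi R^2p_\perp&=(1-h^2)\big(\nu^2+R\,d\nu/dR\big).
\end{aligned} \tag{8}
$$

For $h\le1/2$, the strict condition therefore holds whenever

$$
0<\nu<\frac{h^2}{1-h^2},\qquad \Big|R\frac{d\nu}{dR}\Big|\le\frac{h^2}{2}. \tag{9}
$$

Indeed, (9) gives $|p_r|<\rho_-$ and $|p_\perp|\le(\frac13+\frac12)\rho_-$. By (6), the constant $\nu_1$ satisfies (9).

For small $\epsilon$, parametrize $\Sigma$ by $\eta$ and the direction of $\mathbf x$. In these coordinates $\hat g_\epsilon$ depends smoothly on $\epsilon$. The causal conditions, transversality and the strict energy condition therefore persist on the compact set $\{T=0,\ \eta=1\}$. Translations in $T$ are isometries, and the maps

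$$
(T,\eta,\mathbf x)\mapsto(s^mT,s\eta,s\mathbf x),\qquad s>0,
$$

multiply $\hat g_\epsilon$ by $s^{2\beta+2}$. Together they carry that compact set over the whole development. A single small $\epsilon$ thus works for all time. This proves the following.

**Theorem 1.** *Every expanding flat FLRW universe with $\rho+p>0$ admits, near any given time, a stationary region bounded by nonspherical prolate spheroids and matched without a surface layer. If $p/\rho\in(-1/3,1)$ is constant, such regions exist for all $0<\eta<\infty$ and satisfy the strict dominant energy condition.*

For example, dust with $h=1/2$ gives $m=8/3$ and the boundary

$$
x^2+y^2+(1-\epsilon^2)z^2+\tfrac12\eta^2=\tfrac38\big(\sqrt{3/2}\,\eta+\epsilon z\big)^2 .
$$

These solutions are axisymmetric. By [7,8] they are neither static nor circular, so circularity cannot be dropped from the theorem of Nolan and Vera. The self-similar interiors are singular as $R\to0$. That center is replaced by a black hole in Section III.

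### Which shapes are possible

If no energy condition is required, the shape need not be close to a sphere. Appendix B proves the following.

**Theorem 2.** *Let $a$ be analytic, with $k=0$, $H>0$ and $\mu>0$. Let $x^2+y^2=2X_0(z)$ be a closed surface, where $X_0$ is analytic on the closed $z$-interval of the surface and satisfies there*

$$
1+X_0''\ne0,\qquad 2X_0-zX_0'>0 .
$$

*At any prescribed time, every sufficiently small rescaling of this surface is a slice of the boundary of a stationary region.*

The choice $2X_0=1-z^2/C^2$ with $C\neq1$ gives prolate and oblate spheroids of every axis ratio.

The next two results, proved in Appendix A, identify what makes these shapes possible. They hold for every $k$ and assume no spatial symmetry.

**Theorem 3.** *Suppose $a^2\mu$ is not constant on any interval, which is the case if $dp/d\rho\neq-1/3$. Let the interior be stationary. Assume that wherever $n(t)\ne0$, so that cosmic matter crosses $\Sigma$, the plane $TS_t$ lies in an eigenspace of the interior Einstein tensor. Then every $S_t$ is a round geodesic sphere.*

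*The assumption holds for a comoving boundary with arbitrary interior matter. It also holds for an arbitrary boundary if the interior is a perfect fluid in any state of motion, or a minimally coupled real scalar field.*

**Theorem 4.** *Suppose the interior satisfies $G=-\Lambda g$ on $\Sigma$. Let it have a Killing vector $\xi$, of any causal character, with $\xi(t)\neq0$ at one point of $\Sigma$. Then the exterior consists of dust and $\Lambda$, and $\Sigma$ is a comoving sphere transverse to $\xi$. The region swept out from $\Sigma$ by $\xi$ is locally Schwarzschild–(anti-)de Sitter, with mass*

$$
M=\tfrac{4\pi}{3}\rho_mR^3,
$$

*where $\rho_m$ is the dust density and $R$ is the areal radius of $S_t$.*

Spherical symmetry, staticity and the comoving boundary were assumed in [1]. In vacuum, all three follow from stationarity.

## III. Shielding of Kerr–Newman Thermodynamics

Theorem 4 prevents a rotating Kerr region from being joined directly to FLRW, whatever the shape of the boundary. It also excludes a charged Kerr–Newman region without surface charges or currents, since the Maxwell field would have to vanish on $\Sigma$. The matter in the solutions of Section II removes both obstructions.

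Let $\beta\ge1$, and fix Kerr–Newman parameters with $M>0$ and $J^2/M^2+Q^2\le M^2$. The construction has three steps, each independent of $\bar T$.

First, a static spherical interior is built. Set $R_0=2M/h^2$ and use the Schwarzschild metric $g_{\rm S}$ of mass $M$ for $R\le R_0$. For $R\ge R_0$ use (7), with $\exp(2\Phi(R_0))=1-h^2$ and

$$
\nu=\nu_0\equiv\frac{h^2}{2(1-h^2)}\qquad\text{on }R_0\le R\le2R_0 .
$$

This layer has $p_r=0$, as in an Einstein cluster [12]. The constant $\nu_0$ equals the Schwarzschild value $M/(R_0-2M)$. Hence the metric and the radial derivatives of its tangential components are continuous at $R_0$. The extrinsic curvature of $R=R_0$ involves no other radial derivatives, so there is no surface layer.

Both $\nu_0$ and $\nu_1$ lie in the interval in (9). Beyond $2R_0$, let $\nu$ pass smoothly and monotonically from $\nu_0$ to $\nu_1$, slowly enough in $\ln R$ that (9) holds. Outside some radius $R_1>2R_0$ the metric is then $\hat g_0$, up to a constant rescaling of time that can be absorbed into $\xi$.

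Second, spin and charge are added. Fix a smooth cutoff $\chi(R/R_0)$ that equals one for $R\le5R_0/4$ and zero for $R\ge7R_0/4$. In Boyer–Lindquist coordinates, add

$$
\chi\,(g_{\rm KN}-g_{\rm S}) \tag{10}
$$

to the metric, and take $\chi A_{\rm KN}$ as the electromagnetic potential. The region $R\le R_0$ is now exactly Kerr–Newman and extends through its future horizon. Since (10) is smooth at $R_0$, it creates no surface layer.

To check the energy condition on $R_0\le R\le2R_0$, use Cartesian coordinates and measure all lengths in units of $R_0$. The metric of the first step differs from Minkowski by $O(h^2)$ in $C^2$. The terms of order $M/R$ cancel in (10). What remains is of order $J/R^2$, $J^2/(MR)^2$ and $Q^2/R^2$, or smaller. Thus (10) is $O(M^2/R_0^2)=O(h^4)$ in $C^2$, uniformly in $J$ and $Q$, and it changes the Einstein tensor by $O(h^4)$.

By (8), the unperturbed layer has $8\pi\rho_-\ge h^2/4$, $p_r=0$ and $p_\perp=O(h^4)$. The density therefore dominates every other component when $h$ is small, and the strict energy condition holds. The Maxwell stress is also $O(h^4)$, so the condition holds for the remaining matter separately. The compensating electric current is confined to this layer.

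Third, with $h$ fixed, the outer region is deformed. Interpolate with a smooth cutoff from $\hat g_0$ to $\hat g_\epsilon$ on $R_1\le R\le2R_1$, and use $\hat g_\epsilon$ beyond. The interpolation region is compact modulo time translations, so the strict condition survives for small $\epsilon\ne0$.

Let $\eta_*$ correspond to $R=2R_1$. Retain the part of the interior with $\bar T>\tau(\eta_*)$ and $\bar T\ge\tau(\eta(R))$. Since $\tau$ is increasing, its timelike boundary is $\Sigma\cap\{\eta>\eta_*\}$, where the metric is exactly $\hat g_\epsilon$. It therefore matches the FLRW region $\{F\ge0,\ \eta>\eta_*\}$.

**Theorem 5.** *Consider a flat expanding FLRW universe with constant $p/\rho\in(-1/3,1/3]$ and any Kerr–Newman black hole, including an extremal one. There is a spacetime without surface layers, obeying the dominant energy condition, that is exactly FLRW outside a nonspherical spheroid for all $\eta>\eta_*$. Its interior has a Killing vector that is timelike outside the ergoregion, and it is exactly Kerr–Newman on a neighborhood of the horizon and ergoregion.*

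The horizon is thus an unmodified Kerr–Newman Killing horizon. With $k_B=\hbar_0=1$, its entropy is the constant

$$
S_{\rm BH}=\pi\big(r_+^2+J^2/M^2\big),\qquad r_+=M+\sqrt{M^2-Q^2-J^2/M^2}.
$$

Measured in Boyer–Lindquist time, its surface gravity, angular velocity and electric potential take their standard values and obey the usual first law [13]. None of these quantities depends on $a$, $b$ or $\epsilon$. The shielding found in [1] for $J=Q=0$ in dust therefore extends to all spins and charges, and to backgrounds with pressure. No independent proof of the Generalized Second Law is claimed.

## IV. Conclusion

A stationary region in an exact FLRW universe need not be spherical, even under the dominant energy condition. Equations (2)–(4) give explicit spheroidal examples, and these can contain any Kerr–Newman black hole. For ordinary backgrounds, sphericity returns when no matter crosses the boundary or when the stress-energy there is tangentially isotropic. In vacuum, the Einstein–Straus model is unique without any assumption of staticity or axial symmetry.

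The interior matter in the examples is defined through Einstein's equations, and neither a microscopic model nor a stability analysis is given. The energy condition is established for small eccentricity. Whether a boundary with no axis of symmetry can occur remains open.

## Appendix A: Rigidity of the Boundary

### Linearized Gauss and Codazzi equations

Linearizing these equations is the classical method for bendings in Euclidean space; see [14]. Here it is combined with the jump of curvature across $\Sigma$.

Let $D$ be the connection of $q$, let $\gamma$ be the metric of $S_t$, and put $u=\partial_t$ and $\phi=\xi(t)$. If $\xi$ is timelike, $\phi$ never vanishes. For symmetric tensors define

$$
(A\wedge B)_{ijkl}=A_{ik}B_{jl}+A_{jl}B_{ik}-A_{il}B_{jk}-A_{jk}B_{il}.
$$

The FLRW curvature tensor is ${\rm Rm}=g\wedge P$, with

$$
P=\tfrac12\kappa g+\mu\,dt^2,\qquad \kappa=H^2+k/a^2,\qquad \dot\kappa=-2H\mu .
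$$

Displace $\Sigma$ along $\xi$ within FLRW, and let $B=\delta K$. Then $\delta t=\phi$, and $\delta q=0$ by (1). The intrinsic connection and curvature do not vary. Varying the Gauss equation ${\rm Rm}_q=q\wedge P+\frac12K\wedge K$ gives

$$
K\wedge B+q\wedge\delta P=0,\qquad
\delta P=-H\mu\phi\,q+\dot\mu\phi\,dt^2+2\mu\,dt\,d\phi . \tag{A1}
$$

On each displaced hypersurface, the curvature term in the Codazzi equation is an antisymmetrized product of $q$ with the one-form $\mu\,n(t)\,dt$. Its variation therefore has the form

$$
D_iB_{jl}-D_jB_{il}=q_{il}\omega_j-q_{jl}\omega_i \tag{A2}
$$

for some one-form $\omega$.

In any ambient metric, the variation of the extrinsic curvature is

$$
\delta K_{ij}=\mathcal L_YK_{ij}-D_iD_jN+N\big(K_{il}K^l{}_j-{\rm Rm}_{injn}\big).
$$

This vanishes in the interior, where $\xi$ is Killing. Only the last term differs between the two sides. With brackets denoting interior minus exterior, $B_{ij}=N[{\rm Rm}_{injn}]$.

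The Gauss and Codazzi equations make all other curvature components continuous. Taking traces gives $[G_{ij}]=[{\rm Rm}_{injn}]-q_{ij}q^{kl}[{\rm Rm}_{knln}]$, and hence

$$
[G(n,\cdot)]=0,\qquad
B=N\Big([G]-\tfrac12\,{\rm tr}_q[G]\;q\Big)\ \text{ on }T\Sigma . \tag{A3}
$$

### Proof of Theorem 3

The normal $n$ is a combination of $u$ and the spatial normal of $S_t$, and the latter has a nonzero coefficient. The cosmic slices are umbilic. Hence $S_t$ is umbilic in its slice exactly when $K|_{TS_t}$ is proportional to $\gamma$.

Consider first an open set on which $n(t)=0$. There $u$ is tangent to $\Sigma$ and $K(u,\cdot)=0$. The $uu$ component of (1) gives $u(\phi)=0$. Evaluating (A1) on $(u,v,u,v')$, with $v,v'\in TS_t$, gives

$$
B(u,u)\,K|_{TS_t}=-(\dot\mu+2H\mu)\,\phi\,\gamma . \tag{A4}
$$

By the hypothesis on $a^2\mu$, the right side is nonzero on a dense subset. The slices are umbilic there.

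Next consider the open set on which $n(t)\ne0$. Both Einstein tensors act on $TS_t$ as multiples of the identity. Equation (A3) then gives

$$
B=\sigma_1q+\sigma_2\,dt^2
$$

for smooth functions $\sigma_1,\sigma_2$.

At a point where $\sigma_2=0$, (A1) becomes $q\wedge(\sigma_1K+\delta P)=0$. The product with $q$ is injective in three dimensions. Thus $\sigma_1K|_{TS_t}=H\mu\phi\,\gamma\neq0$, and the point is umbilic.

At a point where $\sigma_2\ne0$, let $e_0$ be a unit tangent to $\Sigma$ orthogonal to $S_t$. Evaluating (A2) on $(e_0,v,v')$ shows that

$$
e_0(\sigma_1)\,\gamma-\sigma_2\,e_0(t)\,D^2t|_{TS_t}
$$

is proportional to $\gamma$. Now $e_0(t)\ne0$, and

$$
D^2t|_{TS_t}=-H\gamma-n(t)K|_{TS_t}.
$$

Since $n(t)\neq0$, this point is also umbilic.

Umbilicity holds on a dense subset of $\Sigma$, and so everywhere by continuity. A compact connected umbilic surface in a simply connected space form is a geodesic sphere.

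Finally, a perfect fluid or a real scalar field has $G^-=c_1V^\flat\otimes V^\flat+c_2g$ for some vector $V$. The first equation of (A3) reads

$$
c_1g(V,n)V^\flat+c_2n^\flat=2\mu\,n(t)\,dt+8\pi p\,n^\flat .
$$

If $n(t)\ne0$, this forces $V$ into the span of $u$ and $n$. Then $G^-$ acts on $TS_t$ as $c_2$ times the identity, as required. ∎

### Proof of Theorem 4

The first equation of (A3) now gives $2\mu\,n(t)\,dt+(8\pi p+\Lambda)n^\flat=0$. The forms $dt$ and $n^\flat$ are independent, so $n(t)=0$ and $8\pi p=-\Lambda$. The boundary is comoving, and the exterior consists of dust and $\Lambda$, with $\mu=4\pi\rho_m\propto a^{-3}$. The second equation of (A3) gives

$$
B=-\mu N(q+2dt^2).
$$

As before, $u(\phi)=0$. Evaluating (A1) on $(v,u,v,v')$, for an orthonormal pair $v,v'\in TS_t$, gives $\mu\,v'(\phi)=0$. Thus $\phi$ is constant, and it is nonzero by hypothesis. Equation (A4) reduces to

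$$
NK|_{TS_t}=-H\phi\,\gamma . \tag{A5}
$$

It follows that $N$ never vanishes and that the slices are comoving geodesic spheres.

Let $R(t)\propto a$ be their areal radius. Then $K|_{TS_t}=(s/R)\gamma$, where $s$ is constant and $s^2=1-kR^2/a^2$. By (A5), $s\ne0$. Rescale $\xi$ so that $\phi=s$, which gives $N=-\dot R$.

Write $Y=s\,\partial_t+Z$, with $Z$ tangent to $S_t$. The mixed components of (1) show that $Z$ is independent of $t$. The angular components, together with (A5), show that $Z$ is a rotation. It is removed from (2) by rotating the angular coordinates uniformly in $T$. The swept region is locally isometric to its Killing development, which is now

$$
\hat g=\dot R^2dT^2-(dt+s\,dT)^2+R^2d\Omega^2 .
$$

The Friedmann equation gives

$$
\Delta\equiv s^2-\dot R^2=1-\kappa R^2=1-\frac{2M}{R}-\frac{\Lambda R^2}{3}.
$$

Where $\Delta\ne0$, set $d\bar T=dT+s\,dt/\Delta$. Then

$$
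\hat g=-\Delta\,d\bar T^2+\frac{dR^2}{\Delta}+R^2d\Omega^2 .
$$

The preceding form of $\hat g$ continues this metric regularly through the zeros of $\Delta$. ∎

## Appendix B: Boundaries of General Shape

This appendix proves Theorem 2. In flat FLRW, take

$$
\Sigma:\ x^2+y^2=2X(\eta,z),\qquad
\xi=w\big(\mathcal H^{-1}\partial_\eta-x\partial_x-y\partial_y\big)+U\partial_z,
$$

with $w$ and $U$ functions of $(\eta,z)$. On $T\Sigma$,

$$
\frac{\mathcal L_\xi g}{2a^2}=w(dz^2-d\eta^2)-d\eta\,d(w/\mathcal H)+dz\,dU-dX\,dw .
$$

With $E=X_\eta+1/\mathcal H$, equation (1) becomes

$$
Ew_\eta+fw=0,\qquad U_z=X_zw_z-w,\qquad U_\eta=Ew_z+X_zw_\eta . \tag{B1}
$$

The two equations for $U$ are compatible exactly when $(1+X_{zz})w_\eta+Ew_{zz}=0$. For $w>0$ and $E\ne0$, put $\psi=\ln w$. The system reduces to

$$
\psi_\eta=-\frac fE,\qquad
\mathcal C\equiv\psi_{zz}+\psi_z^2-\frac{f(1+X_{zz})}{E^2}=0 .
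$$

When $\mathcal C$ is differentiated using the first equation, the terms containing $E_{zz}$ cancel:

$$
\partial_\eta\mathcal C=\frac{2f}{E^3}\Big[(1+X_{zz})\Big(E_\eta-\frac{f'E}{2f}\Big)-E_z(E_z-E\psi_z)\Big].
$$

With $\Pi=X_z$, the constraint $\mathcal C=0$ is therefore preserved by the first-order system

$$
\Pi_\eta=E_z,\qquad \psi_\eta=-\frac fE,\qquad
E_\eta=\frac{f'E}{2f}+\frac{E_z(E_z-E\psi_z)}{1+\Pi_z}. \tag{B2}
$$

For a small scale $l>0$, prescribe $X=l^2X_0(z/l)$ and $E=1/\mathcal H$ at $\eta_0$. The constraint is then the linear equation

$$
w_{zz}=f\mathcal H^2\big(1+X_0''(z/l)\big)w . \tag{B3}
$$

Take $w(0)=1$ and $w_z(0)=0$. The $z$-interval has length $O(l)$, and it contains $0$ because $-zX_0'>0$ at its endpoints. On it, $w$ is analytic, $w=1+O(l^2)>0$ and $w_z=O(l)$.

Since $1+X_0''\ne0$, the Cauchy–Kovalevskaya theorem solves (B2) near each point of this closed interval. The local solutions agree on overlaps by uniqueness. Recover $X$ from $X_\eta=E-1/\mathcal H$, and recover $U$ from (B1) with $U(\eta_0,0)=0$.

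At $\eta_0$ one has $X_\eta=0$, so $\Sigma$ is timelike. Also $U=-z+O(l^3)$, which gives

$$
\frac{g(\xi,\xi)}{a^2}=-\mathcal H^{-2}+O(l^2),\qquad
\xi\Big(\frac{x^2+y^2}{2}-X\Big)=-(2X-zX_z)+O(l^4).
$$

By hypothesis, $2X-zX_z$ is bounded below by a positive multiple of $l^2$. For small $l$, the field $\xi$ is thus timelike and points into the cavity. The same holds at nearby times, and (2) supplies the stationary region adjoining $\Sigma$. ∎

The same equations show that the hypothesis on $a^2\mu$ in Theorem 3 is needed. Suppose $a^2\mu=f\mathcal H^2$ is constant. Keep $X=l^2X_0(z/l)$ independent of time, and multiply the solution of (B3) by $H(\eta)/H(\eta_0)$. This solves both reduced equations, so nonspherical comoving boundaries exist in that exceptional background.

## References

1. S. Lee, *Black Hole Thermodynamics and Geometric Shielding in Generalized Cosmological Time*, arXiv:2110.08809.
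2. S. Lee, *Geometric Matching of Local Static Regions in Cosmological Spacetimes with an Evolving Lapse*, arXiv:2606.09945.
3. A. Einstein and E. G. Straus, Rev. Mod. Phys. **17**, 120 (1945).
4. S. Lee, *From a Sharp Thin-Shell Obstruction to a Smooth Positive-Density Initial-Data Embedding of a Virialized Halo in Λ-FLRW Cosmology*, arXiv:2608.12433.
5. M. Mars, F. C. Mena and R. Vera, *Review on exact and perturbative deformations of the Einstein–Straus model: uniqueness and rigidity results*, arXiv:1307.4371.
6. J. M. M. Senovilla and R. Vera, Phys. Rev. Lett. **78**, 2284 (1997).
7. M. Mars, Phys. Rev. D **57**, 3389 (1998); Class. Quantum Grav. **18**, 3645 (2001).
8. B. C. Nolan and R. Vera, *Axially symmetric equilibrium regions of Friedmann–Lemaître–Robertson–Walker universes*, arXiv:gr-qc/0505093.
9. W. Israel, Nuovo Cimento B **44**, 1 (1966).
10. R. Beig and P. T. Chruściel, *Killing Initial Data*, arXiv:gr-qc/9604040.
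11. M. E. Cahill and A. H. Taub, Commun. Math. Phys. **21**, 1 (1971); J. Smoller and B. Temple, Phys. Rev. D **51**, 2733 (1995).
12. A. Einstein, Ann. Math. **40**, 922 (1939).
13. J. M. Bardeen, B. Carter and S. W. Hawking, Commun. Math. Phys. **31**, 161 (1973).
14. M. Dajczer and Th. Vlachos, *The infinitesimally bendable Euclidean hypersurfaces*, Ann. Mat. Pura Appl. **196**, 1961 (2017).
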